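\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,bm}
\numberwithin{equation}{section}

\newcommand{\dd}{{\rm d}}
\newcommand{\ab}{\bar\alpha}
\newcommand{\xf}{x_{\rm F}}
\newcommand{\eps}{\epsilon}
\newcommand{\tr}{{\rm tr}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cO}{{\cal O}}
\newcommand{\bk}{{\bm k}}
\newcommand{\bl}{{\bm \ell}}
\newcommand{\bp}{{\bm p}}
\newcommand{\bq}{{\bm q}}
\newcommand{\br}{{\bm r}}
\newcommand{\bu}{{\bm u}}
\newcommand{\bv}{{\bm v}}
\newcommand{\bw}{{\bm w}}
\newcommand{\bz}{{\bm z}}
\newcommand{\bJ}{{\bm J}}
\newcommand{\RAB}{R_{\rm A/B}}

\title{Heavy-quarkonium suppression at large $\xf$ in p--A collisions\\ from coherent energy loss to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Models of coherent parton energy loss in p--A collisions build the energy loss distribution from the one-gluon spectrum by assuming uncorrelated emissions. This assumption is removed here. For color-octet heavy-quark pair production, the terms $[\alpha_s\ln(1-\xf)]^n$ of the nuclear attenuation factor are summed in closed form at large $N_c$, to all orders in opacity and together with non-linear small-$x$ evolution. At large transverse momentum, energy loss and shadowing are shown to factorize, with a quenching weight that is a mixture of Poisson laws. For two targets differing only by their saturation scale, the usual energy loss exponent is then recovered exactly. For the cross section integrated over transverse momentum, the attenuation factor is instead at most the \emph{square} of the usual energy loss factor. Its large-mass limit is obtained explicitly, and shows that energy loss and shadowing cease to multiply beyond a critical value of $\alpha_s\ln(1-\xf)$.
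\end{abstract}

\section{Introduction}

Forward quarkonium production is strongly attenuated in nuclei, from fixed-target energies up to the LHC. The effect is measured by the ratio of cross sections per nucleon on two targets,
\begin{equation}
\RAB(\xf)=\frac{B}{A}\,\frac{\dd\sigma_{\rm pA}/\dd\xf}{\dd\sigma_{\rm pB}/\dd\xf}\, .
\label{R}
\end{equation}
Arleo and Peign\'e \cite{AP} described a large body of data on \eqref{R} in terms of the coherent radiation \cite{APS} emitted when a gluon turns into a color-octet $Q\bar Q$ pair of mass $M$ and transverse momentum $\bp$. For a target producing a broadening $\ell_\perp^2$, their spectrum in the gluon energy fraction $x$, and their probability to lose less than a fraction $\eps$ of the energy, are
\begin{equation}
x\frac{\dd I}{\dd x}=\ab\,\ln\Big(1+\frac{\ell_\perp^2}{x^2M_\perp^2}\Big)\, ,\qquad
\Pi_{\rm Poisson}(\eps)=\exp\Big\{-\int_\eps\dd x\,\frac{\dd I}{\dd x}\Big\}\, ,
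\label{poisson}
\end{equation}
with $\ab=\alpha_sN_c/\pi$ and $M_\perp^2=M^2+\bp^2$. The spectrum in the reference target B is to be subtracted. When $\xf\to1$ this gives
\begin{equation}
\RAB\simeq\eta^{-\tau}\, ,\qquad \eta\equiv\frac{\ell_{\perp\rm A}^2}{\ell_{\perp\rm B}^2}\, ,\qquad \tau\equiv\ab\ln\frac1\eps\, ,\qquad \eps\sim1-\xf\, .
\label{APlaw}
\end{equation}
Shadowing is included in Ref.~\cite{AP} as a separate factor.

The first formula in \eqref{poisson} has since been much refined. The one-gluon spectrum is known to all orders in opacity \cite{PAK}, in the saturation formalism \cite{LM,MPP}, and beyond the leading logarithm for all $2\to2$ processes \cite{JPW}. The second formula has remained an ansatz, supported by a double-logarithmic argument and used throughout the phenomenology \cite{ACP,AJP}. But the power law \eqref{APlaw} is a \emph{single}-logarithmic statement. Soft gluons carry color, and their mutual correlations contribute at the same order $\tau^n$. So does the small-$x$ evolution of the target. The need for a calculation containing both energy loss and shadowing was stressed in Ref.~\cite{MPP}, where evolution was discussed heuristically.

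Here we sum all the terms $\tau^n$. Let $f(\bk;Y)$ be the distribution of the transverse kick given by the target to a quark of rapidity $Y$. At large $N_c$ the Born cross section is bilinear in $f$, with one factor for each color line. We will show that, up to a factor independent of the target, the whole effect of coherent radiation is the substitution
\begin{equation}
f(\bk;Y)\ \to\ g(\bk)=f(\bk;Y_0)\,\exp\Big\{-\ab\int_{Y_0}^{Y}\dd Y'\int\dd^2\bl\,f(\bl;Y')\,\ln\max(\bk^2,\bl^2)\Big\}\, ,
\label{main}
\end{equation}
where $Y_0=Y-\ln(1/\eps)$ and $f$ obeys the Balitsky--Kovchegov (BK) equation \cite{Bal,Kov}. This holds at any fixed ratio of $|\bp|$ and $M$ to the saturation scale $Q_s$. It has three consequences.
\begin{enumerate}
\item When $|\bp|\gg Q_s$, the attenuation is the product of an energy loss factor and a shadowing factor. The latter is evaluated at $Y_0$ instead of $Y$. The former differs in general from \eqref{poisson}, starting at order $\tau^2$.
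\item If the two targets differ only by the value of $Q_s$, this difference cancels in the ratio. The energy loss factor \eqref{APlaw} is then exact at large $|\bp|$, to all orders in $\tau$.
\item For such targets, the $\bp$-integrated ratio satisfies
\begin{equation}
\eta^{-1-2\tau}\le\RAB\le\eta^{-2\tau}\quad\hbox{for all }M\, ,\qquad
\RAB\ \xrightarrow[M\gg Q_s]{}\ \eta^{-\tau-\max(\tau,\,1-\gamma)}\, ,
\label{law}
\end{equation}
where $\gamma$ is defined by the tail $f\propto|\bk|^{-2-2\gamma}$. The exponent in \eqref{APlaw} thus doubles near the endpoint.
\end{enumerate}

Several ingredients come from earlier work. Kopeliovich {\it et al.} \cite{Kop} viewed large-$\xf$ suppression as the survival of a rapidity gap, which they modeled with Poisson statistics, and argued that shadowing weakens near the endpoint. The separate evolution of an amplitude and its conjugate across a gap was developed for diffraction \cite{KL,HWS,KLW}. The evolution of open Wilson lines underlies gluon reggeization \cite{Bal,CH}. Threshold logarithms in the saturation formalism were studied in Refs.~\cite{XY,LKL,SWWX}. The closest of these is by Liu, Kang and Liu \cite{LKL}, who wrote the threshold evolution of forward hadron production as the exponential of an operator acting on Wilson lines, and in applications traded this operator for a choice of rapidity scale. A form factor resembling that in \eqref{main} is also used to solve inclusive non-linear evolution by Monte Carlo methods \cite{SWZ}. What is new here, to our knowledge, is the solution \eqref{main} of the vetoed evolution, and its consequences for energy loss.

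Equation \eqref{main} is derived in Section~\ref{sec2}. The quenching weight is extracted in Section~\ref{sec3}, and the attenuation factor is studied in Section~\ref{sec4}. Section~\ref{sec5} contains a discussion.

\section{Coherent radiation beyond independent emissions}
\label{sec2}

\subsection{Energy loss as a veto}
\label{sec:veto}

As in Ref.~\cite{AP}, a collinear gluon of energy $E$ produces a $Q\bar Q$ pair which hadronizes far beyond the target. Let $\Sigma(\eps)$ be the partonic cross section for the pair to keep at least a fraction $1-\eps$ of $E$. Convoluting $\dd\Sigma/\dd\eps$ with the projectile gluon density $G$ and integrating by parts, we have
\begin{equation}
\xf\frac{\dd\sigma}{\dd\xf}=\int_{\xf}^1\dd y\,\Big[-\frac{\dd\,(yG(y))}{\dd y}\Big]\,\Sigma\Big(1-\frac{\xf}{y}\Big)\, .
\label{conv}
\end{equation}
For $yG\propto(1-y)^n$, this is a positive average over $\eps\sim(1-\xf)/n$. We work in the leading-logarithmic (LL) limit
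\begin{equation}
\ab\to0\, ,\quad\eps\to0\, ,\qquad\hbox{with}\ \ \tau\, ,\ \ M/Q_s\, ,\ \ |\bp|/Q_s\ \ \hbox{fixed}.
\label{LL}
\end{equation}
The ratio $\Sigma_{\rm A}/\Sigma_{\rm B}$ will be found to vary as $\eps^{\cO(\ab)}$. It can therefore be taken out of the integral \eqref{conv}, and $\RAB=B\Sigma_{\rm A}/(A\Sigma_{\rm B})$ at $\eps=(1-\xf)/n$, up to $\cO(\ab)$.

The target is uniform, with transverse area $S_\perp$ and length $L$. We assume $\eps E/Q_s^2\gg L$, so that it acts on all gluons with $x>\eps$ as a shock wave. A quark crossing it at position $\bu$ acquires a Wilson line $V(\bu)$, and a gluon the adjoint line defined by $U^{ab}t^b=V^\dagger t^aV$. We denote
\begin{equation}
s(\bu,\bv)=\frac1{N_c}\tr\big[V(\bu)V^\dagger(\bv)\big]\, ,\qquad
\langle s(\bu,\bv)\rangle_Y=S(\bu-\bv;Y)=\int\dd^2\bk\,e^{i\bk\cdot(\bu-\bv)}f(\bk;Y)\, .
\end{equation}
The function $f$ is an isotropic probability density of width $\sim Q_s$, and $S$ vanishes at distances large compared to $1/Q_s$. As usual for a large nucleus at large $N_c$, the average of a product of traces is the product of their averages. The pair sees the target at rapidity $Y$, and a gluon of energy $xE$ sees it at $Y_x=Y-\ln(1/x)$.

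At LL accuracy gluon energies are strongly ordered, so that $\Sigma(\eps)$ is the cross section with a veto on real gluons with $x>\eps$. Such gluons can only be virtual, and they dress the amplitude $\cM$ and its conjugate separately. Gluons with $x<\eps$ are summed inclusively, and generate the standard evolution \cite{Bal,JIMWLK} of the target up to $Y_0\equiv Y_\eps$. This is the rule for cross sections with a rapidity gap \cite{KL,HWS,KLW}:
\begin{equation}
\Sigma(\eps)\propto\Big\langle\,{\rm P}\exp\Big\{\int_\eps^1\frac{\dd x}{x}\,\big(\cL_x+\bar\cL_x\big)\Big\}\ \cM[V]\,\cM^\dagger[\bar V]\ \Big|_{\bar V=V}\Big\rangle_{Y_0}\, .
\label{gap}
\end{equation}
Here $\cL_x$ acts on $V$, its conjugate $\bar\cL_x$ acts on an independent copy $\bar V$, and the operators with larger $x$ act first. A virtual gluon either crosses the target, or is emitted and absorbed on the same side of it, so that
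\begin{equation}
\cL_x\cM=\frac{\alpha_s}{\pi^2}\int\dd^2\bz\,\Big[U^{ab}(\bz)\,\bJ^{a\dagger}_{\rm out}\cdot\cM\,\bJ^b_{\rm in}
-\tfrac12\,\bJ^{a\dagger}_{\rm out}\!\cdot\bJ^a_{\rm out}\,\cM-\tfrac12\,\cM\,\bJ^a_{\rm in}\!\cdot\bJ^a_{\rm in}\Big]\, .
\label{step}
\end{equation}
The currents are sums $\sum_j\bw(\bz-\bu_j)\,T_j^a$ over all Wilson lines in $\cM$, \emph{including those of harder virtual gluons}, with the color generator $T_j$ inserted before or after the target. The eikonal fields of a massless charge along the beam and of the outgoing pair are
\begin{equation}
\bw_0(\bz)=\frac{\bz}{\bz^2}\, ,\qquad
\bw_x(\bz)=e^{ix\bp\cdot\bz}\,xM\,K_1(xM|\bz|)\,\frac{\bz}{|\bz|}\, .
\end{equation}
They are the Fourier transforms of $\bq/\bq^2$ and $(\bq-x\bp)/[(\bq-x\bp)^2+x^2M^2]$, up to a common factor.

The difference $\bw_x-\bw_0$ couples to the charge of the outgoing pair. It is negligible at $|\bz|\ll1/(xM_\perp)$ and varies only over distances $\sim1/(xM_\perp)$. The lines of harder gluons, $x'\gg x$, lie within a much smaller distance $\lesssim1/(x'M)$ of one another. Up to terms $\cO(x/x')$, which give no logarithm, we may thus center this difference on any of them. Accordingly we use $\bw_x$ on the outgoing side of those lines which carry the color indices of the pair, and $\bw_0$ everywhere else.

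\subsection{Single color line}
\label{sec:line}

We first take $\cM=V(\bu)$. The Fierz identity gives
\begin{equation}
U^{ab}(\bz)\,t^aV(\bu)t^b=t^aV(\bu)V^\dagger(\bz)\,t^aV(\bz)=\frac{N_c}2\,s(\bu,\bz)\,V(\bz)-\frac1{2N_c}V(\bu)\, .
\label{fierz}
\end{equation}
With ${\cal K}_x\equiv\bw_x^*\cdot\bw_0$, whose imaginary part is odd in $\bz$, Eq.~\eqref{step} becomes
\begin{align}
\cL_xV(\bu)&=\frac{\ab}{2\pi}\int\dd^2\bz\,{\cal K}_x(\bz-\bu)\,\big[s(\bu,\bz)V(\bz)-V(\bu)\big]-\frac{c_x}2\,V(\bu)\, ,\label{LV}\\
c_x&=\frac{\alpha_sC_F}{\pi^2}\int\dd^2\bz\,|\bw_x-\bw_0|^2=\frac{\alpha_sC_F}{\pi}\Big[\ln\frac{x^2M_\perp^4}{\mu^2M^2}-1\Big]\, .\label{cx}
\end{align}
The last integral is done in momentum space, with the collinear singularity of the incoming parton cut off by $|\bq|>\mu$. The number $c_x$ describes vacuum radiation and does not depend on the target.

The cross section involves the mixed dipole $d(\bu,\bu')=\tr[V(\bu)\bar V^\dagger(\bu')]/N_c$. It contains one line of each kind, so \eqref{LV} applies directly:
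\begin{align}
(\cL_x+\bar\cL_x)\,d(\bu,\bu')=\frac{\ab}{2\pi}\int\dd^2\bz\,\Big\{&{\cal K}_x(\bz-\bu)\big[s(\bu,\bz)\,d(\bz,\bu')-d(\bu,\bu')\big]\nonumber\\
+\,&{\cal K}^*_x(\bz-\bu')\big[d(\bu,\bz)\,\bar s(\bz,\bu')-d(\bu,\bu')\big]\Big\}-c_x\,d(\bu,\bu')\, ,
\label{Ld}
\end{align}
where $\bar s$ is $s$ built from $\bar V$. The dipole $s$ lies entirely in the amplitude, and $\cL_x$ acts on it by the BK kernel \cite{Bal,Kov},
\begin{equation}
\cL_x\,s(\bu,\bv)=\frac{\ab}{2\pi}\int\dd^2\bz\,\big[\bw_0(\bz-\bu)-\bw_0(\bz-\bv)\big]^2\,\big[s(\bu,\bz)s(\bz,\bv)-s(\bu,\bv)\big]\, .
\label{BK}
\end{equation}
The same holds for $\bar\cL_x\bar s$.

Further steps act on products of traces. If the two currents in \eqref{step} act on different traces, the Fierz identity either merges them into one trace or supplies a factor $1/N_c$. With our normalization such a term is of order $\alpha_s/N_c\sim\ab/N_c^2$. Hence at large $N_c$ the operator $\cL_x+\bar\cL_x$ obeys the Leibniz rule, as it does in inclusive evolution \cite{LL}. Since \eqref{Ld} and \eqref{BK} involve only $X=(s,\bar s,d)$, no quadrupole or higher multipole is generated.

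An operator obeying the Leibniz rule acts on any function of $X$ by the substitution $X\to\Phi_x(X)=X+(\dd x/x)(\cL_x+\bar\cL_x)X$. Successive steps $x_1>x_2>\dots>x_n$ replace $X$ by $\Phi_{x_1}(\Phi_{x_2}(\cdots\Phi_{x_n}(X)))$. We must therefore solve \eqref{Ld} and \eqref{BK} as differential equations, from the softest gluon to the hardest, that is, from $Y_0$ up to $Y$. Setting $\bar V=V$ and averaging over the target gives the initial condition $s=\bar s=d=S(Y_0)$.

Equation \eqref{BK} then yields $s=\bar s=S(Y_x)$. Equation \eqref{Ld} becomes \emph{linear} and translation invariant, so it is diagonal in momentum space. Writing
\begin{equation}
d(\bu,\bu')=e^{-\int\frac{\dd x}{x}c_x}\int\dd^2\bk\,e^{i\bk\cdot(\bu-\bu')}D(\bk)\, ,
\end{equation}
we find $\partial D/\partial Y_x=-\ab\,\rho(\bk,x)\,D$, with
\begin{equation}
\rho(\bk,x)=\frac1\pi\,{\rm Re}\int\dd^2\bz\,{\cal K}_x(\bz)\,\big[1-S(\bz;Y_x)\,e^{i\bk\cdot\bz}\big]\, .
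\label{rhoz}
\end{equation}
Inserting the Fourier representation of $S$ and using $2\int_0^\infty\dd z\,mK_1(mz)[1-J_0(qz)]=\ln(1+q^2/m^2)$ with $m=xM$, we obtain
\begin{align}
\rho(\bk,x)&=\int\dd^2\bl\,f(\bl;Y_x)\,\ln\frac{(\bk+\bl-x\bp)^2+x^2M^2}{x^2M_\perp^2}\, ,\label{rho}\\
D(\bk)&=f(\bk;Y_0)\,\exp\Big\{-\ab\int_\eps^1\frac{\dd x}x\,\rho(\bk,x)\Big\}\, .\label{D}
\end{align}

As a check, set $\bw_x=\bw_0$ and $d=s=\bar s=S$ in \eqref{Ld}. The result is the right-hand side of \eqref{BK} without its interference term
\[
\frac{\ab}{\pi}\int\dd^2\bz\ \bw_0(\bz-\bu)\cdot\bw_0(\bz-\bu')\,\big[S(\bu-\bu')-S(\bu-\bz)S(\bz-\bu')\big]\, .
\]
This term is the known cross section for one real soft gluon at large $N_c$, see Eq.~(2.16) of Ref.~\cite{MPP}. Lifting the veto thus restores the inclusive evolution, as it should.

\subsection{Application to quarkonium production}
\label{sec:onium}

The incoming gluon splits either before or after the target. For a pair at threshold, with equal energy fractions and no relative momentum, the amplitude is \cite{FGV}
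\begin{equation}
\cM^a\propto\int\dd^2\bk\,\Big[\psi\Big(\frac{\bp}{2}-\bk\Big)-\psi({\bm 0})\Big]\int\dd^2\bu\,\dd^2\bv\,e^{-i\bk\cdot\bu-i(\bp-\bk)\cdot\bv}\ V(\bu)\,t^a\,V^\dagger(\bv)\, .
\label{born}
\end{equation}
The $g\to Q\bar Q$ wave function satisfies, with $m_Q=M/2$,
\[
\sum_{\rm spins}\psi(\bl)\psi^*(\bl')\propto\frac{m_Q^2+\frac12\,\bl\cdot\bl'}{(\bl^2+m_Q^2)(\bl'^2+m_Q^2)}\, .
\]
The square of the bracket in \eqref{born} is therefore proportional to
\begin{equation}
h(\zeta)=\frac{\zeta\,(1+2\zeta)}{(1+\zeta)^2}\, ,\qquad \zeta=\frac{(2\bk-\bp)^2}{M^2}\, .
\label{h}
\end{equation}

The color sum in $\cM\cM^\dagger$ gives
\[
\tr\big[V(\bu)t^aV^\dagger(\bv)\bar V(\bv')t^a\bar V^\dagger(\bu')\big]=\frac{N_c^2}{2}\,\big[d(\bu,\bu')\,d^*(\bv,\bv')+\cO(1/N_c^2)\big]\, .
\]
Removing the singlet state of the pair changes only the $\cO(1/N_c^2)$ term. By the Leibniz rule, each of the two mixed dipoles is replaced by the solution \eqref{D}. The position integrals set the momenta equal in $\cM$ and $\cM^\dagger$, and we get
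\begin{equation}
\frac{\dd\Sigma(\eps)}{\dd^2\bp}\propto S_\perp\,e^{-2\int_\eps^1\frac{\dd x}xc_x}\int\dd^2\bk\ h\Big(\frac{(2\bk-\bp)^2}{M^2}\Big)\,D(\bk)\,D(\bp-\bk)\, .
\label{masterD}
\end{equation}

In the limit \eqref{LL}, dropping $x\bp$ and $xM$ in the numerator of \eqref{rho} changes the exponent of \eqref{D} by $\cO(\ab)$. The azimuthal average of $\ln(\bk+\bl)^2$ is $\ln\max(\bk^2,\bl^2)$. Thus $\rho\to W(\bk;Y_x)-\ln(x^2M_\perp^2)$, where
\begin{equation}
W(\bk;Y)=\int\dd^2\bl\,f(\bl;Y)\,\ln\max(\bk^2,\bl^2)\, ,
\label{W}
\end{equation}
and momenta inside logarithms are measured in an arbitrary fixed unit. We arrive at the result announced in \eqref{main},
\begin{equation}
\begin{split}
\frac{\dd\Sigma(\eps)}{\dd^2\bp}&=Z(\eps)\,S_\perp\int\dd^2\bk\ h\Big(\frac{(2\bk-\bp)^2}{M^2}\Big)\,g(\bk)\,g(\bp-\bk)\, ,\\
g(\bk)&=f(\bk;Y_0)\,\exp\Big\{-\ab\int_{Y_0}^Y\dd Y'\,W(\bk;Y')\Big\}\, .
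\end{split}
\label{master}
\end{equation}
Using \eqref{cx} with $2C_F\to N_c$, we find $Z\propto\exp\{\ab\int_\eps^1(\dd x/x)[\ln(x^2M^2\mu^2)+1]\}$. The factors of $M_\perp$ have canceled, so $Z$ depends neither on the target nor on $\bp$. At $\tau=0$, Eq.~\eqref{master} is the large-$N_c$ Born formula of saturation models \cite{FGV,DLM}.

All double logarithms are contained in $Z$. They come from gluons with $|\bq|\ll Q_s$, to which either target is black. Refinements of this region, such as the running of the coupling or a veto on the summed energy instead of the largest one, modify $Z$ but not the ratio of two targets at our accuracy.

\section{Quenching weight}
\label{sec3}

\subsection{Factorization of energy loss and shadowing}
\label{sec:fact}

The one-gluon spectrum of Refs.~\cite{AP,PAK,MPP} was derived for a hard exchange. Let us therefore take $|\bp|\sim M\gg Q_s$ in \eqref{master}, for a target with a tail
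\begin{equation}
f(\bk;Y_0)\propto|\bk|^{-2-2\gamma}\qquad(|\bk|\gg Q_s\, ,\ \ 0<\gamma\le1)\, .
\label{tail}
\end{equation}
Since $W(\bk)-\ln\bk^2\to0$ at large $|\bk|$, we have
\begin{equation}
g(\bk)\simeq f(\bk;Y_0)\,(\bk^2)^{-\tau}\propto|\bk|^{-2-2(\gamma+\tau)}\, .
\label{gtail}
\end{equation}
The factor $(\bk^2)^{-\tau}$ is the reggeization of the exchanged gluon.

By symmetry, the integral in \eqref{master} is twice its part with $|\bk|<|\bp-\bk|$. There $|\bp-\bk|\ge|\bp|/2$, so the ratio $g(\bp-\bk)/g(\bp)$ is bounded, and it tends to one at fixed $\bk$. As $h$ is bounded too, dominated convergence shows that the integral is asymptotic to $2h(\bp^2/M^2)\,g(\bp)\int\dd^2\bk\,g(\bk)$. Hence
\begin{equation}
\RAB(\xf,\bp)=R^{\rm shad}_{\rm A/B}(\bp;Y_0)\ \frac{\Pi_{\rm A}(\eps)}{\Pi_{\rm B}(\eps)}\, ,\qquad
R^{\rm shad}_{\rm A/B}=\frac{B\,S_{\perp\rm A}\,f_{\rm A}(\bp;Y_0)}{A\,S_{\perp\rm B}\,f_{\rm B}(\bp;Y_0)}\, ,
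\label{fact}
\end{equation}
where the cumulative quenching weight is
\begin{equation}
\Pi(\eps)=\int\dd^2\bk\,f(\bk;Y_0)\,\exp\Big\{-\ab\int_\eps^1\frac{\dd x}x\,\rho(\bk,x)\Big\}\, .
\label{Pi}
\end{equation}
We have restored the full function \eqref{rho}, so that $\Pi=1$ for a target without rescattering, $f=\delta^{(2)}$.

The factor $R^{\rm shad}$ is the Born ratio. The product form assumed in Ref.~\cite{AP} is thus derived in this limit, with one change: shadowing is probed at $Y_0$, that is, at a target momentum fraction $x_2/\eps$ instead of $x_2$. The gluons which would build up shadowing between $Y_0$ and $Y$ are the ones removed by the veto.

At first order in $\alpha_s$ the evolution of $f$ can be ignored. Equations \eqref{rhoz} and \eqref{Pi} then give $\Pi=1-\int_\eps^1\dd x\,\dd I/\dd x$, with
\begin{equation}
x\frac{\dd I}{\dd x}=\frac{N_c\alpha_s}{\pi^2}\int\dd^2\bz\,{\cal K}_x(\bz)\,\big[1-S^2(\bz)\big]\, .
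\label{onegluon}
\end{equation}
Since $S^2$ is the gluon dipole, for $M\to0$ this is the all-opacity spectrum of Refs.~\cite{PAK,MPP}, see Eq.~(3.8) of the latter. If instead we replace $(\bk+\bl-x\bp)^2$ in \eqref{rho} by its typical value $\ell_\perp^2+x^2\bp^2$, we recover the spectrum \eqref{poisson}.

\subsection{Departure from the Poisson law}
\label{sec:nonpoisson}

The weight \eqref{Pi} has a simple meaning. The kick of each gluon is a sum $\bk+\bl$ of two quark kicks. The kick $\bl$ is drawn anew for each gluon, and is averaged in the exponent. The kick $\bk$ belongs to the color line which does not take part in the hard exchange. It is common to \emph{all} gluons, and is averaged after exponentiation. The weight is therefore a mixture of Poisson laws.

Let $\Pi_g$ be the Poisson weight built from \eqref{onegluon} with $S=S(Y_x)$. Let $\Pi_q$ be the same with $S^2$ replaced by $S$, which for Gaussian broadening amounts to halving $\ell_\perp^2$. Because $W(\bk)$ increases with $|\bk|$, we have $\Pi\le\Pi_q$ at LL accuracy. Jensen's inequality bounds $\Pi$ from below by the exponential of the $\bk$-averaged exponent. If the probability of a kick above any given value does not decrease with $Y$, averaging with $f(Y_x)$ instead of $f(Y_0)$ lowers this bound further. In that case
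\begin{equation}
\Pi_g(\eps)\le\Pi(\eps)\le\Pi_q(\eps)\, .
\end{equation}

The first correction to the Poisson law can be given explicitly. Denoting by $\langle\cdots\rangle$ the average over $f(\bk;Y_0)$, and taking $W$ and its derivative at $Y_0$, we define
\begin{equation}
a=\langle W\rangle\, ,\qquad v=\langle W^2\rangle-\langle W\rangle^2\, ,\qquad b=\ab^{-1}\langle\partial_YW\rangle\, .
\label{avb}
\end{equation}
Then $\ln\int\dd^2\bk\,g=-a\tau+\frac12(v-b)\tau^2+\cO(\tau^3)$. In the Poisson law one must choose the rapidity at which the spectrum is evaluated. The quantity $a$ is a symmetric bilinear form in $f$, so $\partial_Ya=2\ab\,b$. The choices $Y_0$, $Y_x$ and $Y$ thus give the exponent $-a\tau-jb\tau^2$, with $j=0,1,2$ respectively. Therefore
\begin{equation}
\ln\frac{\Pi}{\Pi_{\rm Poisson}}=\frac{\tau^2}2\,\big[v+(2j-1)\,b\big]+\cO(\tau^3)\, .
\label{second}
\end{equation}

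The coefficients are computed for two standard distributions in Appendix~\ref{app}, and listed in Table~\ref{tab}. They depend on the shape of $f$ but not on its width. The two rows differ for each $j$. Hence none of the three Poisson prescriptions gives the correct attenuation factor for two targets of these shapes.

\begin{table}[h]
\centering
\begin{tabular}{lccccc}
\hline\hline
$f(\bk;Y_0)\propto$ & $v$ & $b$ & $j=0$ & $j=1$ & $j=2$\\
\hline
$\exp(-\bk^2/Q_s^2)$ & ${\rm Li}_2(\frac14)$ & $\frac{\pi^2}{12}-\frac12{\rm Li}_2(\frac14)$ & $-0.21$ & $0.48$ & $1.17$\\[2pt]
$(\bk^2+Q_s^2)^{-2}$ & $1$ & $1$ & $0$ & $1$ & $2$\\
\hline\hline
\end{tabular}
\caption{Values of $v$ and $b$, and of the coefficient of $\tau^2$ in \eqref{second}.}
\label{tab}
\end{table}

\section{Nuclear suppression at large $\xf$}
\label{sec4}

Equation \eqref{master} applies to any two dense targets. In Ref.~\cite{AP} targets differ only by their broadening, taken proportional to their thickness. We now specialize to this case, and assume at $Y_0$ that
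\begin{equation}
f_{\rm A}(\bk)=\frac1\eta\,f_{\rm B}\Big(\frac{\bk}{\sqrt\eta}\Big)\, ,\qquad
\eta=\frac{Q_{s\rm A}^2}{Q_{s\rm B}^2}=\frac{A/S_{\perp\rm A}}{B/S_{\perp\rm B}}>1\, .
\label{dil}
\end{equation}
The shape of $f_{\rm B}$ is arbitrary. Gaussian broadening and geometric scaling are both of this type. The BK equation is scale invariant, so \eqref{dil} persists at all rapidities. It follows from \eqref{W} that $W_{\rm A}(\bk)=W_{\rm B}(\bk/\sqrt\eta)+\ln\eta$, and thus
\begin{equation}
g_{\rm A}(\bk)=\eta^{-\tau}\ \frac1\eta\,g_{\rm B}\Big(\frac{\bk}{\sqrt\eta}\Big)\, .
\label{gdil}
\end{equation}

\subsection{Large transverse momentum}

Integrating \eqref{gdil} gives $\Pi_{\rm A}/\Pi_{\rm B}=\eta^{-\tau}$. Together with \eqref{tail} and \eqref{fact}, this yields
\begin{equation}
\RAB(\xf,\bp)=\eta^{-(1-\gamma)}\ \eta^{-\tau}\qquad(|\bp|\gg Q_s)\, .
\label{hardlaw}
\end{equation}
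The first factor is the familiar shadowing due to the anomalous dimension \cite{KLM}. The second is \eqref{APlaw}. Although neither $\Pi_{\rm A}$ nor $\Pi_{\rm B}$ is Poissonian, their ratio has no correction at any order in $\tau$.

\subsection{Integrated cross section}

Since $Z$ does not depend on $\bp$, we can integrate \eqref{master} over $\bp$. Both color lines then contribute the factor $\eta^{-\tau}$ of \eqref{gdil}, and
\begin{equation}
\RAB=\eta^{-2\tau}\ \frac{F(\eta/M^2)}{\eta\,F(1/M^2)}\, ,\qquad
F(\nu)=\int\dd^2\bk_1\,\dd^2\bk_2\ g_{\rm B}(\bk_1)\,g_{\rm B}(\bk_2)\,h\big(\nu(\bk_1-\bk_2)^2\big)\, .
\label{Rint}
\end{equation}
From \eqref{h} we have
\[
h'(\zeta)=\frac{1+3\zeta}{(1+\zeta)^3}>0\, ,\qquad \Big(\frac{h(\zeta)}\zeta\Big)'=-\frac{2\zeta}{(1+\zeta)^3}\le0\, .
\]
Hence $h(\zeta)\le h(\eta\zeta)\le\eta\,h(\zeta)$. As $g_{\rm B}\ge0$, the same inequalities hold for $F$, and we obtain
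\begin{equation}
\eta^{-1-2\tau}\le\RAB\le\eta^{-2\tau}
\label{bounds}
\end{equation}
for every $M$ and every $f_{\rm B}$. At $\tau=0$ this shows that the Born ratio is at least $1/\eta$. The product of the Born ratio with \eqref{APlaw} is therefore at least $\eta^{-1-\tau}$, which is incompatible with \eqref{bounds} once $\tau>1$.

For $M\gg Q_s$ the product form fails earlier, at a point which can be located exactly. Let $N(\Delta)$ be the integral of $g_{\rm B}(\bk_1)g_{\rm B}(\bk_2)$ over $(\bk_1-\bk_2)^2>\Delta$. By \eqref{gtail} and the argument following it, $N(\Delta)\propto\Delta^{-(\gamma+\tau)}$ at large $\Delta$. An integration by parts gives
\begin{equation}
F(\nu)=\int_0^\infty\dd\zeta\,h'(\zeta)\,N(\zeta/\nu)\, .
\end{equation}
If $\gamma+\tau<1$, the integral $\int\dd\zeta\,h'(\zeta)\,\zeta^{-(\gamma+\tau)}$ converges, and $F\propto\nu^{\gamma+\tau}$ as $\nu\to0$. If $\gamma+\tau>1$, the function $N$ is integrable and $F\simeq\nu\int\dd\Delta\,N(\Delta)$. At the boundary, $F\propto\nu\ln(1/\nu)$. Inserting these behaviors in \eqref{Rint}, we find
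\begin{equation}
\RAB\ \xrightarrow[M\gg Q_s]{}\
\begin{cases}
\ \eta^{-(1-\gamma)}\,\eta^{-\tau} & \hbox{if}\ \ \tau\le1-\gamma\, ,\\[2pt]
\ \eta^{-2\tau} & \hbox{if}\ \ \tau\ge1-\gamma\, ,
\end{cases}
\label{two}
\end{equation}
which completes the derivation of \eqref{law}. For the value $\gamma\simeq0.63$ of the BK scaling solution \cite{MT}, the transition is at $\tau\simeq0.37$. For a Coulomb tail ($\gamma=1$), or any faster decrease, the second line holds for all $\tau>0$.

The result can be understood from the rule that coherent radiation has the color factor $C_R+C_{R'}-C_t$, in terms of the incoming, outgoing and exchanged charges \cite{PAK}. The term $-C_t$ is present because a hard exchange radiates equally in both targets. However, the veto penalizes a hard exchange by the factor $(\bk^2)^{-\tau}$ in \eqref{gtail}. When $\tau>1-\gamma$, the surviving events have $|\bp|\sim Q_s$ however large $M$ is. The exchange itself then depends on the target, and the color factor becomes $C_R+C_{R'}=2N_c$.

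\subsection{Finite number of colors}

The prefactor $\eta^{-2\tau}$ in \eqref{Rint} does not rely on the large-$N_c$ limit. Let the two ensembles of Wilson lines at $Y_0$ be related by $V_{\rm A}(\bu)=V_{\rm B}(\sqrt\eta\,\bu)$, and let $U$ have zero mean and a correlation length $\sim1/Q_s$. We project the pair on the octet. The only scales in \eqref{step} are those in $\bw_x$ and the cutoff $\mu$. By \eqref{gap}, the cross section per unit area on A is thus that on B with $M$, $\bp$ and $\mu$ divided by $\sqrt\eta$.

Now undo this rescaling in the soft currents, while keeping it in the Born amplitude. The integrand of \eqref{step} changes only at $|\bz|\gtrsim1/(xM_\perp)$. There the currents reduce to the total incoming and outgoing charges, whose squares are the numbers $C_R$ and $C_{R'}$. The term containing $U^{ab}(\bz)$ is summed over $\sim Q_s^2/(xM_\perp)^2$ uncorrelated domains. It is thus of relative order $xM_\perp/Q_s$, and gives no logarithm. The rescaling of the currents therefore amounts to adding to $\cL_x$ the constant $-(\alpha_s/2\pi)(C_R+C_{R'})\ln\eta$. This multiplies the cross section by
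\begin{equation}
\exp\Big\{-\frac{\alpha_s}\pi\,(C_R+C_{R'})\,\ln\eta\,\ln\frac1\eps\Big\}=\eta^{-2\tau}\, .
\end{equation}
The first equation in \eqref{Rint} thus holds at any $N_c$. The explicit form of $F$, and with it \eqref{bounds} and \eqref{two}, has been obtained only at large $N_c$.

\subsection{Domain of validity}

Logarithms of $M/Q_s$ are not resummed here: the limits of large $M$ or $|\bp|$ were taken after \eqref{LL}. In particular, gluons with $x>Q_s^2/M^2$ live longer than the $Q\bar Q$ fluctuation, so that energy ordering and time ordering differ for them. They contribute $\ab\ln(M^2/Q_s^2)$ to $\tau$, which is beyond our accuracy. In practice the doubled exponent should only be expected for $\eps\lesssim Q_s^2/M^2$. This is the region where $(1-\xf)M^2$ is no longer a hard scale and the twist expansion is known to fail \cite{BHMT}.

Combined with $\eps E/Q_s^2\gg L$, this condition requires $E/M^2\gg L$. It is met in forward production at colliders, but at best marginally in the fixed-target data fitted in Ref.~\cite{AP}. Our result thus does not conflict with that fit.

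We also took both targets to be uniform and dense. Nuclear edges are ignored, and the choice ${\rm B}={\rm p}$ is an extrapolation. With this reservation, the parameters of Ref.~\cite{AP} ($\alpha_s=1/2$, and path lengths of $10.11$~fm in lead and $1.5$~fm in the proton) give $\ab\ln\eta\simeq0.9$. The behavior $(1-\xf)^{0.9}$ of \eqref{APlaw} is then replaced by $(1-\xf)^{1.8}$. No comparison with data is attempted here.

\section{Discussion}
\label{sec5}

Equation \eqref{master} describes transverse momentum broadening, shadowing and coherent energy loss with one input, the dipole amplitude of the target. It contains no quenching ansatz. Given a solution of the BK equation, only ordinary integrals remain to be done. The solution exists because a veto keeps the evolution of the amplitude separate from that of its conjugate, and an open color line then evolves linearly in the background of BK dipoles.

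At large transverse momentum, the calculation supports the model of Ref.~\cite{AP} beyond the accuracy at which it was proposed. Energy loss and shadowing multiply, and the energy loss exponent is exact for targets which differ by a scale. The model needs to be amended in three respects: shadowing is probed at $x_2/\eps$, the Poisson law fails for targets with different broadening profiles, and the integrated yield falls near the endpoint with twice the exponent. The last effect could be tested by comparing the $\xf$ slopes of $\RAB$ at small and large transverse momentum.

The substitution \eqref{main} applies to any process whose large-$N_c$ cross section is a product of dipoles joining the amplitude to its conjugate. Examples are forward quark scattering, gluon scattering and open heavy-flavor production, the last of which governs prompt neutrino fluxes at large $\xf$ \cite{AJP}. Processes involving quadrupoles, the resummation of $\ln(M/Q_s)$, and the function $F$ at $N_c=3$ remain open.

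\appendix
\section{Second-order coefficients}
\label{app}

Let $t=\bk^2/Q_s^2$, with $Q_s$ fixed at its value at $Y_0$, and let $T(t)$ be the probability of a kick larger than $|\bk|$. In units of $Q_s$, Eq.~\eqref{W} reads
\begin{equation}
W=\ln t+2\phi(t)\, ,\qquad 2\phi(t)=\int_t^\infty\frac{\dd t'}{t'}\,T(t')=\frac1\pi\int\frac{\dd^2\bz}{\bz^2}\,e^{i\bk\cdot\bz}\,[1-S(\bz)]\, .
\end{equation}
In momentum space the BK equation is $\dot\phi=\chi\phi-\phi^2$ \cite{Kov}, where the dot stands for $\ab^{-1}\partial_Y$ and $\chi$ is the BFKL operator. Applying $-2t\partial_t$, which commutes with $\chi$, we get
\begin{equation}
\dot T(t)=\int_0^1\dd y\,\frac{T(t/y)/y-T(t)}{1-y}+\int_0^1\dd y\,\frac{T(yt)-T(t)}{1-y}-2\phi(t)\,T(t)\, .
\label{Tdot}
\end{equation}
The density of $t$ is $-T'(t)$, so an integration by parts in \eqref{avb} gives
\begin{equation}
b=\int_0^\infty\frac{\dd t}t\,[1-T(t)]\,\dot T(t)\, .
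\label{b}
\end{equation}

\subsubsection*{Gaussian distribution}

For $T=e^{-t}$ we have $2\phi=E_1(t)=-\gamma_{\rm E}-\ln t-\sum_{n\ge1}(-t)^n/(n\,n!)$. The two integrals in \eqref{Tdot} are $-e^{-t}(\gamma_{\rm E}+\ln t)$ and $e^{-t}\sum_{n\ge1}t^n/(n\,n!)$. Hence
\begin{equation}
\dot T=2e^{-t}\sum_{n\ge1}\frac{t^{2n}}{2n\,(2n)!}\, ,\qquad
b=\frac12\sum_{n\ge1}\frac{1-4^{-n}}{n^2}=\frac{\pi^2}{12}-\frac12\,{\rm Li}_2\big(\tfrac14\big)\, .
\end{equation}
For the variance we use $W=-\gamma_{\rm E}+\int_0^1(\dd y/y)(1-e^{-yt})$. The covariance of $e^{-yt}$ and $e^{-y't}$ is $yy'/[(1+y)(1+y')(1+y+y')]$. With $\beta=y/(1+y)$ this gives
\begin{equation}
v=\int_0^1\!\!\int_0^1\frac{\dd y\,\dd y'}{(1+y)(1+y')(1+y+y')}=\int_0^{1/2}\!\!\int_0^{1/2}\frac{\dd\beta\,\dd\beta'}{1-\beta\beta'}={\rm Li}_2\big(\tfrac14\big)\, .
\end{equation}

\subsubsection*{Screened Coulomb distribution}

For $T=1/(1+t)$ we have $2\phi=\ln(1+1/t)$. Thus $W=\ln(1+t)=-\ln T$ is exponentially distributed with unit mean, and $v=1$. The two integrals in \eqref{Tdot} are $T\ln(1+1/t)$ and $T\ln(1+t)$, so that $\dot T=T\ln(1+t)$. Equation \eqref{b} then gives $b=\int_0^\infty\dd t\,\ln(1+t)/(1+t)^2=1$.

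\end{document}
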